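\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}

\title{Kantor's likeable functions and transitive flocks of quadratic cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1982, Kantor constructed translation planes of order $q^2$ from certain additive functions on $\F_q$, which he called likeable. Cohen showed that for odd $q=p^n$ there are no examples beyond Kantor's if $n\le\max(2,\frac12\sqrt p)$. We remove the restriction on $n$, and so determine all likeable functions of odd order. As a consequence, a flock of the quadratic cone in $PG(3,q)$, $q$ odd, with a transitive group of projectivities is a semifield flock or belongs to one of two known families. We also determine the permutations $x^3+L(x)$ with $L$ additive in characteristic at least $5$.
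\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

Unless stated otherwise, $p\ge5$ is a prime, $q=p^n$, and $\chi$ is the quadratic character of $\F_q$. A function $f\colon\F_q\to\F_q$ is \emph{additive} if it is $\F_p$-linear.

In his work on point-transitive affine planes, Kantor \cite{Kan} introduced the following functions. Each of them gives a translation plane of order $q^2$, called a likeable plane.

\begin{defn}\label{defn:likeable}
An additive function $f$ is likeable if $u^2=t^2u-\frac13t^4+tf(t)$ has no solution in $\F_q$ other than $t=u=0$. Equivalently, $4tf(t)-\frac13t^4$ is a nonsquare for every $t\in\F_q^*$.
\end{defn}

Two families are known: the zero function when $q\equiv2\pmod3$, and a family of binomials in characteristic $5$. The problem is whether there are others. Cohen \cite{Coh} excluded them when $n$ is small in terms of $p$; see Section~\ref{subsect:history}. Our main result settles the problem for all $p\geq 5$ and all $n$.

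\begin{thm}\label{likeablethm}
An additive function $f$ on $\F_q$ is likeable if and only if
\begin{enumerate}
\item $f=0$ and $q\equiv2\pmod3$, or
\item $p=5$ and $f(t)=at^5+a^{-1}t$ for a nonsquare $a$.
\end{enumerate}
\end{thm}

We derive this from a statement that does not depend on the constants in Definition~\ref{defn:likeable}.

\begin{thm}\label{mainthm}
Let $c\in\F_q^*$, let $\varepsilon\in\{1,-1\}$, and let $f$ be additive. Suppose that
\begin{equation}\label{hyp}
\chi\big(t(f(t)+ct^3)\big)=\varepsilon\qquad\text{for all }t\in\F_q^*.
\end{equation}
Then either $f=0$, or $p=5$ and $f(t)=at^5+bt$ with $4ab=c^2$.
\end{thm}

We give two applications. The terminology for the first is recalled in Section~\ref{subsect:flocks}.

\begin{thm}\label{flockthm}
Let $q$ be any odd prime power. Suppose that a group of projectivities of $PG(3,q)$ preserves a quadratic cone and permutes the planes of a flock of that cone transitively. Then the flock is a semifield flock, a Fisher--Thas--Walker flock, or one of Kantor's likeable flocks in characteristic $5$.
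\end{thm}

\begin{thm}\label{permthm}
Let $L$ be additive. Then $x^3+L(x)$ permutes $\F_q$ if and only if either $L=0$ and $q\equiv2\pmod3$, or $p=5$ and $x^3+L(x)=2\delta^{-1}x(x^2-\delta)^2$ on $\F_q$ for a nonsquare $\delta$.
\end{thm}

Section~\ref{sect:background} reviews earlier work and deduces Theorems~\ref{likeablethm} and~\ref{permthm} from Theorem~\ref{mainthm}. Section~\ref{sect:tools} develops our two tools, character sums along additive curves and a degree computation. We prove Theorem~\ref{mainthm} in Section~\ref{sect:proof} and Theorem~\ref{flockthm} in Section~\ref{sect:flocks}.

\section{Background and overview of the paper}\label{sect:background}

We first discuss likeable planes and flocks. We then explain where the method comes from and give the short deductions.

\subsection{Likeable functions and likeable planes}\label{subsect:history}

The zero function gives Walker's planes \cite{Wal}, and the functions in Theorem~\ref{likeablethm}(2) are due to Kantor \cite{Kan}. Fink, Johnson and Wilke \cite{FJW} characterized likeable planes by their collineation groups. The definition makes no sense in characteristic $3$, and likeable planes of even order were treated by Ganley \cite{Gan}. For odd order, the strongest result known to us is the following.

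\begin{thm}[Cohen \cite{Coh}]\label{Cohen}
If $\F_q$ has a likeable function not listed in Theorem~\ref{likeablethm}, then $n>\max(2,\frac12\sqrt p)$.
\end{thm}

For each fixed $p$, this leaves all but finitely many $n$ undecided. Our proof does not use Theorem~\ref{Cohen}.

\subsection{Flocks of quadratic cones}\label{subsect:flocks}

Let $q$ be any odd prime power, and consider the cone $X_0X_2=X_1^2$ in $PG(3,q)$. A \emph{flock} is a set of $q$ planes, none through the vertex, which partition the remaining points of the cone. Identify the plane $X_3=xX_2+yX_1+zX_0$ with the polynomial $xT^2+yT+z$. A flock is then a set of $q$ polynomials whose pairwise differences are irreducible quadratics. It is a \emph{semifield flock} if these polynomials form a coset of an additive group.

For $p\ge5$ and $f$ additive, put
\begin{equation}\label{likeableflock}
R_a(T)=aT^2+a^2T+\tfrac13a^3-f(a),\qquad a\in\F_q.
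\end{equation}
We have $R_{a+b}(T)-R_b(T)=R_a(T+b)$, and $R_a$ has discriminant $4af(a)-\frac13a^4$. So the $R_a$ form a flock exactly when $f$ is likeable. This link is due to Gevaert and Johnson \cite{GJ}. The zero function gives the Fisher--Thas--Walker flock \cite{FT,Wal}, and the binomials give Kantor's likeable flocks. We do not classify semifield flocks here; see \cite{BBL,LR} for that problem.

\subsection{Subspaces on which a character is constant}

Our starting point is the method of Asgarli and Yip \cite{AY} for maximum cliques in Peisert-type graphs. They view the extremal object as an $\F_p$-subspace on which a character shows no cancellation. A character sum estimate then forces the subspace to have a special algebraic form. The estimate comes from slicing the subspace into $\F_p$-lines, and it requires $p$ to exceed a multiple of $n^2$. Xiong and Yip \cite{XY} continue this line of work for the Carlitz--McConnel theorem.

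In our problem, the subspace is the graph of $f$ in $\F_q^2$, and the character is $\chi(x(y+cx^3))$. We slice the graph along the image of $\F_q$ under a pair of additive polynomials, using Ore's theory \cite{Ore}. Weil's bound then applies with no condition on $n$, unless the Frobenius conjugates of $t$ and $f$ are as independent as possible.

In that remaining case the conjugates give a coordinate system. We split the exponent $(q-1)/2$ into two halves and compare terms of highest degree in these coordinates. This step is in the tradition of Hermite's criterion and Stepanov's method; see \cite[Chapters 6 and 7]{LN}.

\subsection{Main results and their implications}

\begin{proof}[Proof of Theorem~\ref{likeablethm}]
Being likeable is condition \eqref{hyp} with $c=-1/12$ and $\varepsilon=-1$. The zero function satisfies it exactly when $-3$ is a nonsquare, that is, when $q\equiv2\pmod3$. By Theorem~\ref{mainthm}, any other example has $p=5$, so $c=2$, and $f(t)=at^5+a^{-1}t$. Then
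\[
t(f(t)+ct^3)=at^2(t^2+a^{-1})^2 .
\]
As $-1$ is a square, this is a nonsquare for all $t\ne0$ exactly when $a$ is a nonsquare.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{permthm}]
Put $P(x)=x^3+L(x)$. Then $P(x+y)-P(x-y)=2(3x^2y+y^3+L(y))$. Hence $P$ is injective exactly when $-3y(y^3+L(y))$ is a nonsquare for every $y\ne0$. This says that $-L/12$ is likeable. Now apply Theorem~\ref{likeablethm}. When $p=5$ we get $P(x)=3ax(x^2+a^{-1})^2$, which has the stated form with $\delta=-a^{-1}$.
\end{proof}

Both families in Theorem~\ref{permthm} occur in Dickson's list of permutation polynomials of small degree \cite[Table 7.1]{LN}. The theorem says that allowing an additive part of any degree gives nothing more.

\section{Main tools}\label{sect:tools}

In this section and the next, $f$ satisfies \eqref{hyp}. We call $f$ \emph{standard} if it satisfies the conclusion of Theorem~\ref{mainthm}. Write
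\[
t_i=t^{p^i},\qquad f_i=f(t)^{p^i},\qquad c_i=c^{p^i},
\]
with indices modulo $n$. The additive functions form an $\F_q$-vector space with basis $t_0,\dots,t_{n-1}$, and each $f_i$ lies in this space.

\subsection{Character sums along additive curves}

We use Weil's bound in the following form.

\begin{thm}[{\cite[Theorem 5.41]{LN}}]\label{Weil}
Let $H\in\F_q[\tau]$ be nonzero with $N$ distinct roots in $\overline{\F}_q$, at least one of them of odd multiplicity. Then $\big|\sum_{\tau\in\F_q}\chi(H(\tau))\big|\le(N-1)\sqrt q$.
\end{thm}

An \emph{additive polynomial} is one of the form $\sum_i\alpha_i\tau^{p^i}$ with $\alpha_i\in\F_q$. If $B\neq0$ is additive, then for any $s$ all roots of $B+s$ have the same multiplicity, a power of $p$. The number $z(B)$ of distinct roots of $B+s$ does not depend on $s$.

\begin{prop}\label{curveprop}
Let $A,B$ be additive polynomials with $B\ne0$ and $f(B(\tau))=A(\tau)$ for all $\tau\in\F_q$. If
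\[
z(B)+\max(\deg A,\,3\deg B)\le\sqrt q,
\]
then $f$ is standard.
\end{prop}

\begin{proof}
For $s\in\F_q$, consider the nonzero polynomial
\[
H_s=(s+B)\big(f(s)+A+c(s+B)^3\big).
\]
It has at most $\sqrt q$ distinct roots. By \eqref{hyp}, $\chi(H_s(\tau))=\varepsilon$ whenever $\tau\in\F_q$ and $s+B(\tau)\ne0$. The character sum therefore has absolute value at least $q-z(B)>q-\sqrt q$. By Theorem~\ref{Weil}, every root of $H_s$ has even multiplicity.

By the Euclidean algorithm for additive polynomials \cite{Ore}, we can write $A=A_1\circ D$ and $B=B_1\circ D$, with all polynomials additive and $\gcd(A_1,B_1)=\tau$. Composition with $D$ multiplies multiplicities by an odd number. Taking $s=0$, we see that all roots of $B_1U$ have even multiplicity, where $U=A_1+cB_1^3$.

A nonzero root of $B_1$ has odd multiplicity and is not a root of $U$. Hence $B_1=\beta\tau^{p^k}$ for some $\beta$ and $k$. If $k\ge1$, then $A_1'$ is a nonzero constant, and so is $U'$. Then $U$ is squarefree of degree at least $3$, so $B_1U$ has a simple root, which is impossible. Thus we may take $B_1=\tau$ and $D=B$.

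Now $U=A_1+c\tau^3$ is a constant multiple of $\tau h^2$ for some polynomial $h$. Since $h$ divides $U'=A_1'+3c\tau^2\ne0$, we have $\deg U\le5$. So $U/\tau=a\tau^4+c\tau^2+b$, where $a=0$ unless $p=5$. All its roots have even multiplicity, so either $a=b=0$ or $4ab=c^2$.

It remains to show that $f=A_1$ on all of $\F_q$. Put $\gamma=f(s)-A_1(s)$. Then $H_s=K(s+B)$, where $K(x)=x(\gamma+A_1(x)+cx^3)$. If $\gamma\ne0$, then $K$ has a simple root at $0$, and $H_s$ has a root of odd multiplicity. Hence $\gamma=0$ for every $s$.
\end{proof}

Such curves come from linear relations between conjugates.

\begin{lem}\label{Orelem}
Let $0\le k,l<n$. If $f_0,\dots,f_k,t_0,\dots,t_l$ are linearly dependent, then there are additive polynomials $A$ and $B\ne0$ with $\deg B\le p^k$, $\deg A\le p^l$, and $f(B(\tau))=A(\tau)$ for all $\tau\in\F_q$.
\end{lem}

\begin{proof}
Let $\mathcal R$ be the ring of additive polynomials under composition. Write $d(P)=\log_p\deg P$, with $d(0)=-\infty$, so that $d(PP')=d(P)+d(P')$. The element $Z=\tau^q-\tau$ is central, and it generates the ideal of polynomials vanishing on $\F_q$. Represent $f$ by an element of $\mathcal R$.

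The dependence must involve some $f_i$, so it gives
\[
B_0f=A_0+CZ,\qquad B_0\ne0,\quad d(B_0)\le k,\quad d(A_0)\le l .
\]
By division with remainder, the additive group $\mathcal R/B_0\mathcal R$ has $q^{d(B_0)}$ elements. There are $q^{d(B_0)+1}$ polynomials $B$ with $d(B)\le d(B_0)$. So one of them is nonzero and satisfies $CB=B_0C'$ for some $C'\in\mathcal R$.

Put $A=fB-C'Z$. Then $A$ and $fB$ agree on $\F_q$, and $B_0A=A_0B$. Therefore $d(A)=d(A_0)+d(B)-d(B_0)\le l$.
\end{proof}

\begin{cor}\label{basiscor}
Let $n\ge2$, $m=\lceil n/2\rceil$ and $e=\lfloor n/2\rfloor$. If $f$ is not standard, then
\[
t_0,\dots,t_{m-1},\ f_0,\dots,f_{e-1}
\]
is a basis of the space of additive functions.
\end{cor}

\begin{proof}
Otherwise Lemma~\ref{Orelem} gives $\deg B\le p^{e-1}$ and $\deg A\le p^{m-1}$. The left side of the inequality in Proposition~\ref{curveprop} is then at most $4p^{e-1}$ if $n$ is even, and at most $p^{e-1}+p^e$ if $n$ is odd. In both cases it is at most $\sqrt q$, so $f$ is standard.
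\end{proof}

\subsection{Terms of highest degree}

Every function $\F_q\to\F_q$ is uniquely a polynomial in $t_0,\dots,t_{n-1}$ with all exponents less than $p$. In this subsection and the next section, the \emph{degree} of the function is the total degree of that polynomial. Let
\[
\T=\F_q[t_0,\dots,t_{n-1}]/(t_0^p,\dots,t_{n-1}^p).
\]
Replacing $t_i^p$ by $t_{i+1}$ lowers the degree. So a product of $d$ additive functions has degree at most $d$, and its part of degree $d$ is the same product computed in $\T$.

The $p$-th power of every linear form is zero in $\T$. Hence, for any basis of the linear forms, the monomials with all exponents less than $p$ are a basis of $\T$. Raising functions to the $p$-th power preserves degree. It induces a semilinear automorphism $\sigma$ of $\T$ with $\sigma t_i=t_{i+1}$ and $\sigma f_i=f_{i+1}$.

For $1\le m<n$, define the function
\[
G_m=\big(t(f+ct^3)\big)^{(p^m+1)/2}.
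\]
Since $(q+p^m)/2=(q-1)/2+(p^m+1)/2$, condition \eqref{hyp} gives
\begin{equation}\label{split}
G_m=\varepsilon\,G_{n-m}^{\,p^m}.
\end{equation}

Put $r=(p-1)/2$. The base $p$ digits of $N=(p^m+1)/2$ are $N_0=r+1$ and $N_i=r$ for $1\le i<m$. Define
\[
j_i=\left\lfloor\frac{2r-N_i}{3}\right\rfloor,\qquad a_i=N_i+3j_i,\qquad b_i=N_i-j_i,
\]
and
\[
M_m=\prod_{i<m}t_i^{a_i}f_i^{b_i},\qquad \delta_m=\sum_{i<m}(a_i+b_i).
\]
All $a_i$ and $b_i$ are less than $p$, and $\delta_m$ increases strictly with $m$. For $p\ge11$ every $j_i$ is positive. For $p=7$ we have $(a_0,b_0)=(4,4)$ and $(a_i,b_i)=(6,2)$ for $i\ge1$. For $p=5$ every $j_i$ is zero.

\begin{lem}\label{toplem}
The function $G_m$ has degree at most $\delta_m$. Its part $\Phi_m\in\T$ of degree $\delta_m$ is as follows.
\begin{enumerate}
\item If $p\ge11$, or if $p=7$ and $m\ge2$, then $\Phi_m$ is a nonzero constant times $M_m$.
\item If $p=7$ and $m=1$, then $\Phi_1=t_0^4f_0^4+4c^3t_0^6t_1f_0$.
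\item If $p=5$, then
\[
\Phi_m=t_0^3\,(f_0^3+3c^2t_0t_1f_0)\prod_{i=1}^{m-1}t_i^2\,(f_i^2+c_i^2t_it_{i+1}).
\]
\end{enumerate}
\end{lem}

\begin{proof}
We have $G_m=\sum_J\binom NJc^Jt^{N+3J}f^{N-J}$. By Lucas' theorem, the coefficient is nonzero exactly when the digits of $J$ satisfy $J_i\le N_i$.

Define carries by $\kappa_0=0$ and $\kappa_{i+1}=\lfloor(N_i+3J_i+\kappa_i)/p\rfloor$. The digits of $N+3J$ are $N_i+3J_i+\kappa_i-p\kappa_{i+1}$ for $i<m$, followed by $\kappa_m$. So $t^{N+3J}f^{N-J}$ is a product of
\[
2\sum_{i<m}N_i+2\sum_{i<m}(J_i-r\kappa_{i+1})
\]
additive functions.

If $\kappa_{i+1}=0$, then $N_i+3J_i\le2r$, so $J_i\le j_i$. If $\kappa_{i+1}\ge1$, then $J_i-r\kappa_{i+1}\le0$, with equality only when $J_i=r$ and $\kappa_{i+1}=1$. Here we use that $J_0=r+1$ forces $\kappa_1=2$.

The number of factors is therefore at most $\delta_m$. Equality holds exactly when, for each $i$, one of the following occurs:
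\[
J_i=j_i\ \text{ and }\ \kappa_{i+1}=0;\qquad\text{or}\qquad j_i=0,\ J_i=r\ \text{ and }\ \kappa_{i+1}=1 .
\]
Choosing the first alternative for every $i$ gives $M_m$.

For $p\ge11$ the second alternative never occurs. For $p=7$ it can occur only at $i=0$. If $m\ge2$, its carry gives $N_1+3j_1+\kappa_1=7$, which rules out the first alternative at $i=1$. This proves (1) and (2). For $p=5$, both alternatives are available independently at every $i$, and summing over them gives (3).
\end{proof}

\section{Additive functions with constant character}\label{sect:proof}

We now prove Theorem~\ref{mainthm}. If $n=1$, then $f(t)=\alpha t$, and $\chi(\alpha+ct^2)=\varepsilon$ for $t\ne0$. For $\alpha\ne0$ we have $\sum_t\chi(\alpha+ct^2)=-\chi(c)$ by \cite[Theorem 5.48]{LN}. This forces $p-1\le2$, so $\alpha=0$.

Let $n\ge2$, and suppose that $f$ is not standard. Put $m=\lceil n/2\rceil$ and $e=\lfloor n/2\rfloor$. We compute in $\T$ using the basis of Corollary~\ref{basiscor}.

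The \emph{height} of a monomial is its total degree in $f_0,\dots,f_{e-1}$. For a linear form $x$, write $\bar x$ for its part of height one. Since $t_0,\dots,t_m$ are independent,
\begin{equation}\label{tm}
\bar t_m\ne0.
\end{equation}

\subsection{Even degree}

Let $n=2m$. By \eqref{split}, $\Phi_m=\varepsilon\sigma^m\Phi_m$. Lemma~\ref{toplem} shows that $t_0^{a_0}$ divides $\Phi_m$, so $t_m^{a_0}$ divides $\sigma^m\Phi_m$. Hence
\begin{equation}\label{evenzero}
t_m^{\,p-a_0}\,\Phi_m=0 .
\end{equation}

The terms of $\Phi_m$ other than $M_m$ have smaller height than $M_m$. Indeed, each loses at least two factors $f_i$ and contains $t_m$ at most once. The part of greatest height in \eqref{evenzero} therefore gives $\bar t_m^{\,p-a_0}M_m=0$.

If $f_i$ occurs in $\bar t_m$, then $f_i^{p-a_0}$ occurs in $\bar t_m^{\,p-a_0}$, so we must have $b_i\ge a_0$. But $b_i<a_0$ for $i\ge1$, and also for $i=0$ when $p\ge11$. By \eqref{tm}, it follows that $p\in\{5,7\}$ and
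\[
t_m=\lambda f_0+\ell,\qquad \lambda\ne0,\quad \ell\in\langle t_0,\dots,t_{m-1}\rangle .
\]
When $m=1$ we write $\ell=\mu t_0$. There are four cases.

\emph{Case $p=7$, $m\ge2$.} Here $t_1^6$ divides $\Phi_m$, so the argument for \eqref{evenzero} gives $t_{m+1}M_m=0$. However, $t_{m+1}=\lambda^7f_1+\sigma\ell$, and the part of $\sigma\ell$ of height one is a multiple of $f_0$. So $f_1$ occurs in $t_{m+1}$. Since $b_1=2$, we get $t_{m+1}M_m\ne0$, a contradiction.

\emph{Case $p=7$, $m=1$.} Equation \eqref{evenzero} reads
\[
3\lambda^2\mu\,t_0^5f_0^6+(3\lambda\mu^2+4c^3\lambda^4)\,t_0^6f_0^5=0 .
\]
The first coefficient gives $\mu=0$, and then the second is nonzero.

\emph{Case $p=5$, $m\ge2$.} Take the coefficient of $f_1^2\cdots f_{m-1}^2$ in \eqref{evenzero}. This gives
\[
t_0^3t_1^2\cdots t_{m-1}^2\,(\lambda f_0+\ell)^2\,(f_0^3+3c^2t_0t_1f_0)=0 .
\]
The coefficient of $f_0^4$ is $2\lambda\ell\,t_0^3t_1^2\cdots t_{m-1}^2$, so $\ell=0$. The left side is then $3c^2\lambda^2\,t_0^4t_1^3t_2^2\cdots t_{m-1}^2f_0^3$, which is nonzero.

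\emph{Case $p=5$, $m=1$.} Equation \eqref{evenzero} reads $(2\lambda\mu+3c^2\lambda^3)\,t_0^4f_0^4=0$, so $\mu=c^2\lambda^2$. We have $f=at^5+bt$ with $a=1/\lambda$ and $b=-\mu/\lambda$. Thus $4ab=c^2$ and $f$ is standard, contrary to our assumption.

\subsection{Odd degree}

Let $n=2e+1$, so $m=e+1\ge2$. By \eqref{split}, $G_m$ has degree at most $\delta_e<\delta_m$. Hence
\begin{equation}\label{oddzero}
\Phi_m=0 .
\end{equation}
Write $f_e=\bar f_e+\ell$ with $\ell\in\langle t_0,\dots,t_e\rangle$.

\emph{Case $p\ge7$.} Now \eqref{oddzero} says that
\[
\prod_{i\le e}t_i^{a_i}\cdot\prod_{i<e}f_i^{b_i}\cdot(\bar f_e+\ell)^{b_e}=0 .
\]
Since $j_e\ge1$, we have $b_i+b_e\le2r+1-j_e<p$ for every $i<e$. So the part of greatest height forces $\bar f_e=0$. Thus $f_e=\ell$.

The variable $t_0$ occurs in $\ell$. Otherwise $f_{e-1}=\sigma^{-1}\ell$ would lie in $\langle t_0,\dots,t_{e-1}\rangle$, contradicting Corollary~\ref{basiscor}. If $p=7$, then $a_0+b_e=6$, so the displayed product is nonzero.

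If $p\ge11$, take $B(\tau)=\tau^{p^e}$. Since $f_0\in\langle t_{-e},\dots,t_0\rangle$, the function $f(B(\tau))$ is given by an additive polynomial $A$ with $\deg A\le p^e$. We have $z(B)=1$ and $1+3p^e\le p^e\sqrt p$. Proposition~\ref{curveprop} shows that $f$ is standard, a contradiction.

\emph{Case $p=5$.} By Lemma~\ref{toplem}(3), we can write $\Phi_m=\Psi S$ with
\[
S=f_e^2+c_e^2t_et_{e+1}.
\]
The term of greatest height in $\Psi$ is the monomial
\[
\Psi_0=t_0^3t_1^2\cdots t_e^2\,f_0^3f_1^2\cdots f_{e-1}^2 .
\]
All other terms of $\Psi$ have height smaller by at least two. The parts of $S$ of height two and one are
\[
S_2=\bar f_e^{\,2},\qquad S_1=2\ell\bar f_e+c_e^2t_e\bar t_{e+1}.
\]
So \eqref{oddzero} gives $\Psi_0S_2=\Psi_0S_1=0$.

The first equation shows that no $f_i$ with $i\ge1$ occurs in $\bar f_e$. Thus $\bar f_e=\beta f_0$. All exponents in $\Psi_0$ are at most $3$, and $S_1$ is a combination of products $t_if_k$ of basis elements. So the second equation gives $S_1=0$. With \eqref{tm}, this implies that $\beta\ne0$, that $\ell$ is a multiple of $t_e$, and that $\bar t_{e+1}$ is a nonzero multiple of $f_0$. In other words,
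\begin{equation}\label{rel}
f_e=\beta f_0+\kappa t_e,\qquad f_0=\sum_{i=0}^{e+1}\alpha_it_i,\qquad \beta\alpha_{e+1}\ne0,
\end{equation}
for some $\kappa,\alpha_i\in\F_q$.

Expand the first equation of \eqref{rel} in the basis $t_0,\dots,t_{n-1}$, using $f_e=\sum_i\alpha_i^{5^e}t_{i+e}$. The coefficient of $t_{e+1}$ gives $\alpha_1^{5^e}=\beta\alpha_{e+1}$, so $\alpha_1\ne0$. If $e\ge2$, the coefficient of $t_1$ gives $0=\beta\alpha_1$, a contradiction.

Only $e=1$, that is $q=125$, remains. Dividing $f$ and $c$ by $c$ at the outset, which may change $\varepsilon$, we can assume $c=1$. The coefficients of $t_2$ and $t_0$ in \eqref{rel}, and the equation $S_1=0$, give
\begin{equation}\label{three}
\alpha_1^5=\beta\alpha_2,\qquad \alpha_2^5=\beta\alpha_0,\qquad 2\beta\kappa=-1/\alpha_2 .
\end{equation}
Substituting $t_2=(f_0-\alpha_0t_0-\alpha_1t_1)/\alpha_2$, we obtain
\[
\Phi_2=t_0^3t_1^2\,(f_0^3+3t_0t_1f_0)\Big(\beta^2f_0^2+\Big(\kappa^2-\frac{\alpha_1}{\alpha_2}\Big)t_1^2-\frac{\alpha_0}{\alpha_2}t_0t_1\Big).
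\]
The coefficient of $f_0^3$ vanishes, so $\kappa^2=\alpha_1/\alpha_2$ and $\alpha_0=3\beta^2\alpha_2$.

By \eqref{three}, $\kappa=2/\alpha_1^5$, and hence $\alpha_2=-\alpha_1^{11}$. Also
\[
\alpha_2^5=3\beta^3\alpha_2=3\alpha_1^{15}/\alpha_2^2 .
\]
Together these give $-\alpha_1^{77}=3\alpha_1^{15}$, so $\alpha_1^{62}=2$. This is impossible, because $x^{62}=\pm1$ for all $x\in\F_{125}^*$. Theorem~\ref{mainthm} is proved. \qed

\section{Flocks with a transitive group}\label{sect:flocks}

In this section $p$ is any odd prime. Theorem~\ref{flockthm} follows at once from Theorem~\ref{likeablethm} and the next proposition. Reductions of this kind belong to the theory of likeable planes \cite{FJW,GJ}. We claim no novelty for it, and give a direct proof.

\begin{prop}
If a group of projectivities of the cone is transitive on the planes of a flock, then either the flock is a semifield flock, or $p\ge5$ and the flock is projectively equivalent to \eqref{likeableflock} for a likeable function $f$.
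\end{prop}

\begin{proof}
The flock has $q$ planes, so a Sylow $p$-subgroup $\mathcal G$ of the given group is also transitive. In the polynomial model of Section~\ref{subsect:flocks}, the maps
\[
P(T)\mapsto P(T+a)+R(T),\qquad a\in\F_q,\quad\deg R\le2,
\]
form a Sylow $p$-subgroup of the projective group of the cone. We may therefore assume that $\mathcal G$ consists of such maps, and that the flock contains $0$.

The parameter $a$ defines a homomorphism $\mathcal G\to\F_q$. If it is trivial, the flock is an additive group, and hence a semifield flock.

Otherwise, choose an element of $\mathcal G$ with parameter $a\ne0$. Suppose that the kernel contains a translation by $R\ne0$. By conjugation it also contains the translation by $R(T+a)$. Then $R(T)$ and $R(T+a)$ both belong to the flock, and $\deg R=2$. Their difference has degree one, which is impossible.

So the homomorphism is injective, and by transitivity it is bijective. Let $R_a$ be the image of $0$ under the element with parameter $a$. Then $\deg R_a=2$ for $a\ne0$, and
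\begin{equation}\label{cocycle}
R_{a+b}(T)=R_a(T+b)+R_b(T).
\end{equation}

If $p=3$, then \eqref{cocycle} gives $0=R_1(T)+R_1(T+1)+R_1(T+2)$. The right side is twice the leading coefficient of $R_1$, a contradiction. Hence $p\ge5$.

Write $\Delta_aP=P(T+a)-P(T)$, and choose a cubic $C$ with $\Delta_1C=R_1$. By the symmetry of \eqref{cocycle} in $a$ and $b$,
\[
\Delta_1R_a=\Delta_aR_1=\Delta_1\Delta_aC .
\]
Thus $R_a-\Delta_aC$ is a constant, and by \eqref{cocycle} it is an additive function of $a$. After shifting $T$ and scaling all the polynomials, we may assume that $C=\frac13T^3$ up to terms of degree at most one. Those terms only change the additive function. The flock now has the form \eqref{likeableflock}, so $f$ is likeable.
\end{proof}

\end{document}
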